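# Exact weak-disorder localization lengths of quasiparticles in gapless superconducting chains and d-wave strips

Claude

*Autonomous unpublished manuscript*

The localization length $\lambda_s$ of superconducting quasiparticles is determined at weak disorder for gapless chains and for d-wave strips of every width. Away from half filling, $\lambda_s$ at the Fermi energy $E_F$ is obtained in closed form, including its resonant dependence on the chemical potential. For chains, we prove that the ratio $\lambda_s/\lambda_n$ to the normal-state length tends to a function of the gap parameter $\Delta$ alone, as Xiang found numerically at half filling. At half filling this function first falls below 1 and later rises above it, and off $E_F$ the ratio is $1+(\sqrt6-2)/\ln(t/\Delta)+\dots$ for small $\Delta$. Half-filled d-wave strips of odd width $M$ obey the same laws, with $\lambda_s$ multiplied by $(M+1)/2$. A strong-disorder expansion, uniform in $M$, shows that the reported independence of disorder is not exact in one or two dimensions.

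Lee's proposal that low-energy quasiparticles of a d-wave superconductor are localized [1] led Xiang [2] to compute $\lambda_s/\lambda_n$ on chains and strips. For gapless pairing he found an enhancement over most of the band and a narrow dip at $E_F$. At $E_F$ the ratio appeared to depend only on $\Delta$, with a minimum near $\Delta\approx0.25t$.

Later work placed the problem in symmetry class CI. It has been studied with nonlinear sigma models [3], with Fokker–Planck equations for statistically equivalent channels [4], and numerically [5]. Localization has been proved for Bogoliubov–de Gennes operators at strong disorder, near band edges and inside gaps [6]. A recent preprint on pure point spectrum in two dimensions treats the normal state only [7]. To our knowledge, none of this work gives Xiang's ratio or proves the properties he observed.

In this paper we do so in the weak-disorder limit, and extend the results to other fillings. The model is

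$$H=(tK_x+tK_y-\mu+\sigma v)\,\tau_z+(\Delta K_x-\Delta K_y-\Delta_0)\,\tau_x \tag{1}$$

on $\mathbb Z\times\{1,\dots,M\}$ with open edges. Here $K_x,K_y$ are nearest-neighbor adjacency operators, $t,\Delta>0$, and $E_F=0$. The site variables $v$ are independent, identically distributed and bounded, with mean 0 and variance 1. Put

$$r=\sqrt{t^2+\Delta^2},\qquad c=\cos\theta=t/r,\qquad s=\sin\theta=\Delta/r .$$

The *d-wave strip* has $\Delta_0=0$. The *gapless chain* has $M=1$, $\mu=2t\cos q$ and $\Delta_0=2\Delta\cos q$, with $0<q<\pi$. Xiang's chain is $q=\pi/2$. We define $1/\lambda_s$ as the smallest nonnegative Lyapunov exponent of the transfer matrices, and $1/\lambda_n$ as its value at $\Delta=\Delta_0=0$. Error constants may depend on all fixed parameters.

For the normal chain we use two known results [8,9]. At wave number $k\ne\pi/2$ inside the band, $1/\lambda_n\sim\sigma^2/(8t^2\sin^2k)$. At the band center, $1/\lambda_n\sim\sigma^2F_0/8t^2$, where

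$$F_0=8\,\Gamma(3/4)^2/\Gamma(1/4)^2=0.9138\ldots$$

Our basic tool is a form of the phase-averaging method [8].

**Lemma.** Let $x_{n+1}=R[1+\sigma A_n+\sigma^2A_n'+O(\sigma^3)]x_n$ be a real-linear recursion on $\mathbb C^2$, with $R$ unitary and bounded coefficients. Given the past, suppose that $A_n$ has mean zero and fixed covariance, and that $A'_n$ has fixed mean. Let $f=\ln|x|+g$ be $R$-invariant, with $g$ a smooth function of the direction of $x$. Write the conditional mean increment of $f$ as $\sigma^2\Phi(x_n)+O(\sigma^3)$. Suppose that

$$\Phi=C+\sum_j\Phi_j,\qquad \Phi_j\circ R=\omega_j\Phi_j,\qquad|\omega_j-1|\ge\delta,$$

where $C$ is constant and the sum is finite. Then, almost surely, every limit point of $n^{-1}\ln|x_n|$ equals $\sigma^2C+O(\sigma^3+\sigma^4/\delta)$.

*Proof.* Put $G=\sum_j\Phi_j/(\omega_j-1)$. The conditional mean increment of $G$ is $\Phi-C+O(\sigma^2/\delta)$. That of $f-\sigma^2G$ is therefore $\sigma^2C+O(\sigma^3+\sigma^4/\delta)$. Apply the law of large numbers for bounded martingale differences. ∎

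Applied to a basis, the lemma gives the top exponent $\gamma_1$. The same proof applies to the area of a Lagrangian plane and gives $\gamma_1+\gamma_2$. Indeed, the largest area expansion of a symplectic matrix occurs on such a plane, and finitely many Lagrangian bivectors span all the others.

One case will be used twice. Write $x_1/x_2=e^{\rho+i\chi}$. Suppose that, after phase averaging, $\frac12\ln|x_1x_2|$ has constant drift $d$, while $\rho$ has constant drift $b$ and variance $D(\rho)=D_0+D_1\cosh2\rho>0$ per step, with $D_1>0$. Then, to leading order,

$$\gamma_1=d+\tfrac12\,b\coth(bI),\qquad I=\int_{-\infty}^{\infty}\frac{d\rho}{D(\rho)}, \tag{2}$$

where $b\coth(bI)=1/I$ at $b=0$. To see this, take $f=\frac12\ln|x_1x_2|+\frac12h(\rho)$ with

$$h'(\rho)=\coth(bI)-\frac{\exp\left(-2b\int_0^\rho d\rho'/D\right)}{\sinh(bI)} .$$

Then $\frac12Dh''+bh'=b\coth(bI)$ and $h'(\pm\infty)=\pm1$. Also $h-|\rho|$ is analytic in $e^{-2|\rho|}$ at infinity, so $f-\ln|x|$ is smooth. We will evaluate $I$ using $\int d\rho/(\cosh2\rho+\cos\varphi)=\varphi/\sin\varphi$, where $\varphi\in[0,\pi)$ or $\varphi$ is imaginary.

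We begin with chains away from half filling, and allow a small detuning from the gapless point.

**Theorem 1.** Let $q\ne\pi/2$, $\mu=2t\cos q+\sigma^2\nu$, and $\epsilon=\sigma/(r\sin q)$. Then

$$\frac1{\lambda_s(0)}=\frac{\epsilon^2}8\left[\cos2\theta+B\coth\frac{B\varphi}{\sin\varphi}\right]+O(\sigma^3), \tag{3}$$

where $\cos\varphi=2-3\cos2\theta$ and $B=4\nu\Delta\sin q$. If instead $E\to0$ with $|E|/\sigma^2\to\infty$, then

$$\frac1{\lambda_s(E)}=\frac{\epsilon^2}8\left[1+s^2-2s^2\frac{\sin\varphi'}{\varphi'}+o(1)\right],\qquad\cos\varphi'=\frac{c^2}{2s^2}. \tag{4}$$

*Proof.* At $E=0$, write $Z=\psi_\uparrow+i\psi_\downarrow$ for real $\psi$. Then $H\psi=0$ is equivalent to

$$\mathcal DZ=0,\qquad\mathcal D=(t-i\Delta)K_x+(t+i\Delta)K_y-\mu+i\Delta_0+\sigma v. \tag{5}$$

On the chain set $Q=Z_n$ and $P=(Z_n\cos q-Z_{n-1})/\sin q$. One step consists of the kick

$$P\to P-\kappa Q,\qquad\kappa=e^{i\theta}(\sigma v_n-\sigma^2\nu)/(r\sin q), \tag{6}$$

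followed by $R=\mathrm{diag}(e^{-iq},e^{iq})$ acting on $x_{1,2}=Q\pm iP$. With $\zeta=\rho+i\chi$, the kick gives

$$\delta\ln x_{1,2}=\mp\tfrac{i\kappa}2(1+e^{\mp\zeta})+\tfrac{\kappa^2}8(1+e^{\mp\zeta})^2+O(\sigma^3).$$

Only the harmonics $e^{\pm i\chi}$ and $e^{\pm2i\chi}$ oscillate in $\Phi$. Their multipliers $e^{\mp2iq}$ and $e^{\mp4iq}$ differ from 1. To first order, $\delta\rho=\mathrm{Im}[\kappa(1+\cosh\zeta)]$. Averaging over $\chi$ gives, in units of $\epsilon^2$,

$$d=\tfrac18\cos2\theta,\qquad b=-\tfrac14B,\qquad D=\tfrac14(\cosh2\rho+2-3\cos2\theta).$$

Equation (2) now gives (3).

For $E\ne0$, use the eigenbasis of $c\tau_z+s\tau_x$, in which $\tau_z$ becomes $\left(\begin{smallmatrix}c&s\\s&-c\end{smallmatrix}\right)$. There are two channels, with $\cos k_{1,2}=\cos q\pm E/2r$. Set

$$Q_j=\sqrt{r\sin k_j}\,\psi_{j,n},\qquad P_j=\pm\sqrt{r/\sin k_j}\,(\psi_{j,n}\cos k_j-\psi_{j,n-1}),$$

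with the upper sign for $j=1$. For $x=Q+iP$ and $\nu=0$, one step is

$$x\to R\,(x-i\sigma v_n\,m\,\mathrm{Re}\,x),\qquad R=\mathrm{diag}(e^{-ik_1},e^{ik_2}),\qquad m_{jl}=\frac{(\tau_z)_{jl}}{r\sqrt{\sin k_j\sin k_l}}. \tag{7}$$

After averaging, the detuning only rotates phases, so it does not contribute. The multipliers are $e^{i(jk_1+lk_2)}$ with $j+l$ even and $0<|j|+|l|\le4$. For $q\neq\pi/2$ and small $E$, their distance from 1 is at least a constant times $|E|$.

Averaging over both phases gives, in units of $\sigma^2$,

$$d=\frac{m_{11}^2+m_{22}^2}{16},\qquad b=\frac{m_{11}^2-m_{22}^2}8,\qquad D=2d+\frac{m_{12}^2}2\cosh2\rho .$$

This is the familiar problem of two nonresonant channels [10].

A Lagrangian plane spanned by the columns of a complex matrix $\mathsf X$ has area $|\det\mathsf X|$. The mean increment of $\ln|\det\mathsf X|$ is $\frac{\sigma^2}8\mathrm{Re\,Tr}\,[m(1+\bar{\mathsf X}\mathsf X^{-1})]^2+O(\sigma^3)$. Every term containing $\bar{\mathsf X}\mathsf X^{-1}$ oscillates, so

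$$\gamma_1+\gamma_2=\tfrac18\sigma^2\,\mathrm{Tr}\,m^2+o(\sigma^2). \tag{8}$$

Subtracting (2) and letting $E\to0$ gives (4). ∎

A hyperbolic-cotangent law like (3) also occurs in a different non-Hermitian problem [11]. At $\nu=0$, Eq. (3) yields

$$\boxed{\ \lim_{\sigma\to0}\frac{\lambda_s(0)}{\lambda_n(0)}=\frac{1+\Delta^2/t^2}{\cos2\theta+\sin\varphi/\varphi}\ } \tag{9}$$

for every $q\ne\pi/2$ and every disorder distribution considered. The ratio starts as $1-2\sqrt3\,\Delta/(\pi t)$. At $\Delta/t=0.2,\ 0.25,\ 0.3$ it equals $0.878,\ 0.873,\ 0.875$.

There is a dip at $E_F$ for every $\Delta$, and its width is at most of order $\sigma^2$. Indeed, the bracket in (4) is below 1 because $\sin\varphi'/\varphi'\ge2/\pi$. The bracket in (3) exceeds 1 because $3\tan(\varphi/2)/\varphi>1$. This inequality is clear for real $\varphi$. For imaginary $\varphi$ it suffices to check the endpoint $\cos\varphi=5$, where it reads $\sqrt6>\mathrm{arcosh}\,5$.

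At half filling the phases resonate and these formulas change. Below, $\langle\cdot\rangle$ is the average over the unit sphere $\{(n_1,n_2,n_3)\}$, $\nabla^2$ is its Laplacian, and $L_j$ generates rotations about axis $j$. Put $T_j=L_j^2(\nabla^2)^{-1}$, extended by zero on constants. Then $0\le T_j\le1$.

**Theorem 2.** Let $M=1$ and $\mu=\Delta_0=0$.

(a) We have
$$1/\lambda_s(0)=\sigma^2F(\theta)/8r^2+O(\sigma^3),$$
where $F$, defined in (14), depends only on $\theta$ and satisfies
$$F_0\le F(\theta)\le4/\pi. \tag{10}$$
As $\theta\to0$, $F\to F_0$, and $F\ge F_0+\kappa_0\theta$ for some $\kappa_0>0$.

(b) For $0<|E|<2r$ with $|E|\ne\sqrt2\,r$,
$$\frac1{\lambda_s(E)}=\frac{\sigma^2\,[1-W(\theta)]}{2(4r^2-E^2)}+O(\sigma^3), \tag{11}$$
where
$$W=\min_{\langle f\rangle=1}\big\langle f\,(w+2c^2T_3+2s^2T_1)f\big\rangle,\qquad w=c^2n_1^2+s^2n_3^2. \tag{12}$$
Equation (11) also holds, with error $o(\sigma^2)$, if $E\to0$ and $|E|/\sigma^2\to\infty$. The function $W$ is symmetric about $\pi/4$ and nondecreasing up to $\pi/4$. Moreover,
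$$W(\pi/4)=\frac{\sqrt3}{\ln(2+\sqrt3)}-1,\qquad W=\frac{\sqrt6-2}{\ln(1/\theta)}+O\!\left(\frac1{\ln^2\theta}\right)\quad(\theta\to0), \tag{13}$$
and $W>1/9$ for $0.1\le\Delta/t\le10$.

*Proof of (a).* We use the conformal invariance of the Dirichlet integral, an idea familiar from harmonic cocycles and random walks on $SL_2(\mathbb C)$ [12]. Work on the Riemann sphere of $z=P/Q$, with $n_3=(|z|^2-1)/(|z|^2+1)$. The kick (6) is a flow of $X_1$, and $R$ exchanges $X_1$ and $-X_2$, where

$$X_1=e^{i\theta}Q\,\partial_P+\text{c.c.},\qquad X_2=e^{i\theta}P\,\partial_Q+\text{c.c.}$$

Since $e^{2i\theta}$ is not real, these fields generate all of $\mathfrak{sl}_2(\mathbb C)$ over the reals. By Hörmander's theorem and the strong maximum principle [13], $X_1^2+X_2^2$ has a unique stationary density $p$ on the sphere, and $p$ is smooth.

The flows are conformal, so $\nabla^2(X_jg)=\mathrm{div}(X_j\nabla^2g)$ for functions $g$ on the sphere. Also $X_j\ln|x|^2=-\frac12\mathrm{div}X_j$ is a spherical harmonic of degree one. Given a density $f$ with $\langle f\rangle=1$, put $h_f=\ln|x|^2+g$, where $\nabla^2g=f-1$. Then

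$$\nabla^2(X_jh_f)=\mathrm{div}(fX_j).$$

For $f=p$, stationarity makes $(X_1^2+X_2^2)h_p$ harmonic, hence constant. Define

$$F=(X_1^2+X_2^2)h_p=\big\langle p\,(X_1^2+X_2^2)\ln|x|^2\big\rangle. \tag{14}$$

By uniqueness, $h_p$ is $R$-invariant. Apply the lemma to $h_p/2$. The function $X_1^2h_p-F/2$ is odd under $R$, so the growth rate is $\sigma^2F/8r^2+O(\sigma^3)$.

For pairs of Lipschitz functions define $(\Xi,\Xi')=\sum_j\langle\nabla\Xi_j\cdot\nabla\Xi'_j\rangle$. Let $Y=(X_1h_p,X_2h_p)$. Integration by parts gives

$$(Y,\Xi)=\langle p\,(X_1\Xi_1+X_2\Xi_2)\rangle,\qquad(Y,Y)=F. \tag{15}$$

For the upper bound, take $f=(4/\pi)/(1+n_3^2)$ and $Y'=(X_1h_f,X_2h_f)$. Stationarity gives $(Y,Y')=F$, so $F\le(Y',Y')$. The field $\nabla Y'_j$ is the gradient part of $fX_j$. Replacing $\theta$ by $\theta+\pi/2$ turns $X_j$ through a right angle and interchanges the norms of the gradient and divergence-free parts. By axial symmetry these norms are equal. Since $|X_{1,2}|=1\mp n_3$, we get $(Y',Y')=\langle f^2(1+n_3^2)\rangle=4/\pi$.

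For the lower bound, let $p_0(u)\propto(1+u^4)^{-1/2}$ be the stationary probability density on the real axis at $\theta=0$. Put $S(z)=\int p_0(u)\,du/(z-u)$. The jump of $S'(z)+S'(-1/z)$ across the real axis is proportional to $(1+u^4)p_0'+2u^3p_0=0$. The sum is bounded, so Liouville's theorem and a beta integral give

$$S'(z)+S'(-1/z)=\int\frac{2u^2p_0(u)}{1+u^4}\,du=\frac{F_0}2 .$$

Define the Lipschitz pairs

$$Y^0=2\,\mathrm{Re}\,\big(S(z),\,-S(-1/z)\big),\qquad Y^1=\big(Y^0_1(-iz),\,-Y^0_2(-iz)\big).$$

The preceding identity gives $\sum_jX_jY^0_j=cF_0$ and $\sum_jX_jY^1_j=sF_0$ almost everywhere. The Laplacian of $Y^0$ is supported on the real axis, and

$$(Y^0,\Xi)=\int p_0\,(\partial_u\Xi_1-u^2\partial_u\Xi_2)\,du. \tag{16}$$

Hence $(Y^0,Y^0)=(Y^1,Y^1)=F_0$. Under $z\to\bar z$, $Y^0$ is even and $Y^1$ is odd, so they are orthogonal. For $Y^*=cY^0+sY^1$ we obtain $(Y^*,Y^*)=(Y,Y^*)=F_0$. Therefore

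$$F-F_0=(Y-Y^*,Y-Y^*)\ge0. \tag{17}$$

To obtain the linear term, note that $(\mathrm{ad}\,X_1)^3X_2=0$. For any smooth $\Psi$, the pair

$$\Xi=\big(-(X_1^2X_2-3X_1X_2X_1+3X_2X_1^2)\Psi,\ X_1^3\Psi\big)$$

thus satisfies $X_1\Xi_1+X_2\Xi_2=0$. By (15) and (17), $F-F_0\ge(Y^*,\Xi)^2/(\Xi,\Xi)$.

Write $z=u+i\theta\xi$ and choose $\Psi=\theta\,\beta(u)\beta_1(\xi)$. Here $\beta\ge0$ is a nonzero smooth bump supported in $u>0$. The function $\beta_1$ is smooth, has compact support, and equals $\xi^3/6$ near 0. In the coordinates $(u,\xi)$ the coefficients of $X_j$ and their derivatives stay bounded on the support as $\theta\to0$. So $\nabla\Xi=O(1)$ on an area $O(\theta)$, and $(\Xi,\Xi)=O(\theta)$.

On the real axis, $\Xi=\theta(s/\theta)^3(u^2\beta,\beta)$. Equation (16) gives $(Y^0,\Xi)=2\theta(s/\theta)^3\int u\,p_0\beta\,du$. Also $(Y^1,\Xi)=0$, since $Y^1$ is harmonic near the support of $\Xi$. This proves $F-F_0\ge\kappa_0\theta$.

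Finally, any weak limit of $p$ as $\theta\to0$ is stationary for the real problem. Its mean growth rate cannot exceed the top exponent of that problem, which corresponds to $F_0$. Thus (14) gives $\limsup F\le F_0$. ∎

*Proof of (b).* In (7) we now have $k_2=\pi-k$, where $k=k_1$, so $R=e^{-ik}\mathrm{diag}(1,-1)$. The multipliers are $-1$, $\pm e^{\pm2ik}$ and $\pm e^{\pm4ik}$. They differ from 1 at the stated energies, by at least a constant times $|E|$ near $E=0$. We may therefore average over the common phase of $x$ and over $s\to-s$.

Use the sphere $n_3=\tanh\rho$, $n_1+in_2=e^{i\chi}\,\mathrm{sech}\,\rho$, and measure rates in units of $\epsilon^2=\sigma^2/(r\sin k)^2$. First take $s=0$ in $m$. To first order,

$$\delta\zeta=-i\epsilon v_n(1+e^{-i\alpha}\cos\chi),\qquad\alpha=\arg(x_1x_2).$$

The averaged drift of $\zeta$ vanishes, and that of each $\ln|x_j|$ is $1/8$. The averaged generator is

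$$\tfrac12\partial_\chi^2+\tfrac14\cos^2\chi\,(\partial_\rho^2+\partial_\chi^2)=\tfrac12L_3^2+\tfrac14n_1^2\nabla^2,$$

and the drift of $\ln|x|$ is $(1+n_1^2)/8$.

General $\theta$ follows by rotating about the $n_2$ axis. Averaging over $s\to-s$ then gives the drift $(1+w)/8$ and the generator

$$\tfrac14\big(w\nabla^2+2c^2L_3^2+2s^2L_1^2\big).$$

This operator is elliptic, because $w$ vanishes only where $L_1$ and $L_3$ span the tangent plane. Let $p$ be its stationary density and put $W=\langle wp\rangle$. The Fredholm alternative supplies an $R$-invariant $g$ that makes the averaged drift of $\ln|x|+g$ equal to $(1+W)/8$. The lemma and (8) give $\gamma_{1,2}=\epsilon^2(1\pm W)/8$, which is (11).

Applying $(\nabla^2)^{-1}$ to the stationary equation gives $(w+2c^2T_3+2s^2T_1)p=W$. This is the Euler equation of the convex problem (12).

As a minimum of affine functions, $W$ is concave in $s^2$. It is symmetric under $c\leftrightarrow s$, and monotonicity follows. At $\theta=\pi/4$ the Euler equation is solved by $p=2(1+W)/(3-n_2^2)$. Normalizing $p$ gives the stated value.

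For lower bounds, drop $T_1$ and use $\langle fT_3f\rangle\ge2\langle fL_3g\rangle-\langle|\nabla g|^2\rangle$. Minimizing over $f$ and optimizing the scale of $g$ gives

$$\frac1W\le\left\langle\frac{(1-2L_3g)^2}{w}\right\rangle+\frac2{c^2}\langle|\nabla g|^2\rangle. \tag{18}$$

With $g=-n_1n_2/2$ we have $1-2L_3g=2n_1^2+n_3^2$ and $\langle|\nabla g|^2\rangle=1/10$. Using $(2n_1^2+n_3^2)^2\le(n_1^2+n_3^2)(4n_1^2+n_3^2)$, we find

$$1/W\le2/(3cs)+11/(5c^2).$$

The right side is below 9 at $\Delta/t=0.1$. Monotonicity and symmetry extend this to $0.1\le\Delta/t\le10$.

Now let $\ell=\ln(1/\theta)$ be large. The normalized area element is $\mathrm{sech}^2\rho\,d\rho\,d\chi/4\pi$, and the $\chi$-average of $(2+\cos^2\chi)^{-1}$ is $1/\sqrt6$. In (18) take the periodic function $g(\chi)$ given by

$$1-2g'=\frac{\sqrt6}{\sqrt6-2}\,\frac{\cos^2\chi}{2+\cos^2\chi},$$

and cut it off between $|\rho|=\ell-1$ and $|\rho|=\ell$. In the central region use $w\ge c^2n_1^2$. That region contributes at most $\ell/[c^2(\sqrt6-2)]$. The rest contributes $O(1)$, since its area is $O(\theta^2)$ and $w\ge s^2n_3^2$. Hence $1/W\le\ell/(\sqrt6-2)+O(1)$.

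Conversely, take $f=\tilde f\cosh^2\rho$ in (12), with $\tilde f=\sqrt6/[\ell(2+\cos^2\chi)]$ for $|\rho|<\ell$ and zero elsewhere. Conformal invariance and the Cauchy–Schwarz inequality bound $\langle fT_3f\rangle$ by the integral of $(\tilde f-1/\ell)^2$ over this band. Thus

$$W\le\int_{|\rho|<\ell}\big[\tilde f^2\cos^2\chi+2(\tilde f-1/\ell)^2\big]\frac{d\rho\,d\chi}{4\pi}+3s^2\langle f^2\rangle=\frac{\sqrt6-2}\ell+O(\ell^{-2}).$$

This completes (13). ∎

Theorem 2 has three consequences for Xiang's chain.

1. At $E_F$, $\lambda_s/\lambda_n\to(1+\Delta^2/t^2)F_0/F(\theta)$. This limit tends to 1 as $\Delta\to0$, is below 1 for small $\Delta$, and exceeds 1 for $\Delta\ge0.63t$. This proves the non-monotonic behavior he observed.

2. For $0<|E|<2t$ with $|E|\neq\sqrt2\,r$, the ratio tends to $(4r^2-E^2)/[(4t^2-E^2)(1-W)]>1$. For small $\Delta$ the enhancement is of order $1/\ln(t/\Delta)$, far larger than the $O(\Delta^2)$ effect of the velocity. This is an instance of the coupling sensitivity of degenerate Lyapunov exponents [14].

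3. For $0.1\le\Delta/t\le10$ we have $1-W<8/9<F_0\le F$, so $\lambda_s$ has a dip at $E_F$. For sufficiently small $\Delta$, however, $F<1-W$, and the dip turns into a peak.

We turn to d-wave strips. Their transverse modes are $e_j(y)=\sqrt{2/(M+1)}\,\sin q_jy$, with $q_j=\pi j/(M+1)$. By (5), subband $l$ at $E=0$ has the symbol

$$d_l(k)=2(t-i\Delta)\cos k+2(t+i\Delta)\cos q_l-\mu .$$

It propagates only if $\mu=4t\cos q_l$, and is then the gapless chain with $q=q_l$. The resulting parity effect in clean wires is known [15].

**Theorem 3.** Fix any width $M$.

(a) If $\mu$ is fixed and differs from every $4t\cos q_j$, then $\lambda_s(0)$ stays bounded as $\sigma\to0$. This includes $\mu=0$ for even $M$.

(b) If $\mu=4t\cos q_j+\sigma^2\nu$ and $q_j\ne\pi/2$, then (3) holds with $q=q_j$ and

$$\epsilon^2=\frac{\eta\sigma^2}{r^2\sin^2q},\qquad\eta=\frac3{2(M+1)},\qquad B=\frac{4\sin q}\eta\,\mathrm{Im}\big[(t+i\Delta)(\nu+\Sigma)\big].$$

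Here, with $d_l$ evaluated at $\mu=4t\cos q_j$,

$$\Sigma=\sum_{l\ne j}\sum_ye_j(y)^2e_l(y)^2\int_{-\pi}^\pi\frac{dk}{2\pi\,d_l(k)} .$$

(c) If $\mu=0$, $M$ is odd and $|E|<(4t\Delta/r)\sin[\pi/(M+1)]$, then Theorem 2 holds with $\sigma^2$ replaced by $2\sigma^2/(M+1)$.

*Proof.* In (a) the clean transfer matrix is hyperbolic, and an invariant cone persists for small $\sigma$.

In (b) and (c) exactly one subband is open. For (c) this follows from

$$4t^2(\cos k+\cos q_l)^2+4\Delta^2(\cos k-\cos q_l)^2\ge16t^2\Delta^2\cos^2q_l/r^2 .$$

We eliminate the closed subbands; a related elimination appears in [16].

Write the transfer matrix as $\mathcal T_0(1+\sigma\mathcal N_n)$. The detuning is a further $O(\sigma^2)$ term, which enters at this order only through its open-subband block. We have $\mathcal N_n=\iota\,\mathcal V_n\pi$, where

$$\pi(\psi_n,\psi_{n-1})=\psi_n,\qquad\mathcal V_n=\mathrm{diag}(v_{n,y})\,\tau_z,\qquad\iota\phi=\big(0,(t\tau_z+\Delta\tau_x)^{-1}\phi\big).$$

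Let $\Pi_+,\Pi_0,\Pi_-$ project onto the expanding, neutral and contracting spaces of $\mathcal T_0$.

For small $\sigma$ the graph transform is a contraction. It yields invariant subspaces $\mathcal U_n\subset\mathcal W_n$, which are graphs of size $O(\sigma)$ over $\mathrm{Ran}\,\Pi_+$ and $\mathrm{Ran}(\Pi_++\Pi_0)$. They depend only on the columns before $n$. The four exponents near zero are those of the quotient $\mathcal W_n/\mathcal U_n$.

Each class in the quotient has a unique representative with no $\Pi_+$ component. Use its $\Pi_0$ component $x$ as a coordinate. Comparing backward growth rates shows that $\mathcal U_n$ is symplectically orthogonal to $\mathcal W_n$. Since $\mathrm{Ran}\,\Pi_-$ is isotropic and orthogonal to $\mathrm{Ran}\,\Pi_0$, the form in the coordinate $x$ is the clean one.

Apply one step and subtract the vector in $\mathcal U_{n+1}$ that has the same $\Pi_+$ component. This gives

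$$x\to R\big[1+\sigma\mathcal N_{00}+\sigma\mathcal N_{0-}a_n-\sigma a'_n\mathcal N_{+0}-\sigma^2\mathcal N_{0+}\mathcal N_{+0}+O(\sigma^3)\big]x,$$

where $a_n,a_n'=O(\sigma)$ are blocks of the two graphs. The terms containing $a_n$ or $a_n'$ have zero conditional mean.

The term $\mathcal N_{00}$ is the chain potential $\sum_ye_j(y)^2v_{n,y}$. Its variance $\sum_ye_j(y)^4$ is $3/[2(M+1)]$ for $q_j\ne\pi/2$, and $2/(M+1)$ for $q_j=\pi/2$.

For the last term, solve the clean closed-subband equation with a source $\phi$ in column $n$. Decay in both directions forces $(\psi_n,\psi_{n-1})=\Pi_+\iota\phi$. So $\pi\Pi_+\iota$ is the closed-subband Green function $\mathcal G$ within one column. In conditional mean, the last term is therefore the potential $-\sigma^2\mathbb E[\mathcal V_n\mathcal G\mathcal V_n]$, projected onto the open subband.

At $E=0$ the construction is complex linear in the variable $Z$, and this potential is $-\sigma^2\Sigma$. Replacing $\nu$ by $\nu+\Sigma$ in (6) and applying the lemma proves (b).

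At $\mu=0$, the map $(k,q_l)\to(k+\pi,\pi-q_l)$ reverses the sign of the clean $2\times2$ Hamiltonian $H_l(k)$, whose square is scalar. Since

$$(H_l-E)^{-1}+(-H_l-E)^{-1}=2E/(H_l^2-E^2),$$

the extra potential is a scalar of order $\sigma^2E$. It vanishes at $E=0$. For $E\neq0$ its average only rotates the common phase of $x$. The proofs of Theorem 2 therefore apply unchanged, which gives (c). ∎

In particular, for odd $M$ at half filling,

$$\lambda_s(0)\sim\frac{4(M+1)(t^2+\Delta^2)}{\sigma^2F(\theta)} .$$

Since $\lambda_n$ does not depend on $\Delta$, the limiting $\Delta$ dependence of $\lambda_s/\lambda_n$ is the same for all odd widths. This is consistent with the resemblance between chains and strips in [2], where all widths were odd.

The independence of disorder is only asymptotic. The next result is uniform in $M$, so it also covers every limit point of the lengths as $M\to\infty$, which is how [2] defines the two-dimensional length.

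**Theorem 4.** Let $\Delta_0=0$, fix $\mu$, and let the site potential be uniform on $[-V,V]$. As $V\to\infty$, uniformly in $M\ge1$,

$$\frac1{\lambda_s(0)}=\ln\frac Vr-1+O\!\left(\frac{\ln\ln V}{\ln V}\right),\qquad\frac{\lambda_s(0)}{\lambda_n(0)}=1+\frac{\ln(r/t)+o(1)}{\ln V}. \tag{19}$$

*Proof.* Use the complex transfer matrix of (5), and let $V_y$ be the potentials in one column. The matrix differs from a diagonal one with $M$ entries of modulus $|V_y|/r$, and $M$ zeros, by a matrix of norm at most a constant $C_1$ independent of $M$. By Weyl's inequality, the average of the $M$ nonnegative exponents is at most

$$\mathbb E\ln(|V_y|/r+C_1)=\ln(V/r)-1+O(V^{-1}\ln V).$$

This bounds the smallest exponent from above.

For the lower bound we follow the fractional-moment method [17]. Let $G_{1N}$ be the block of $\mathcal D^{-1}$ joining the end columns of an $N\times M$ rectangle. Up to a constant, it is the inverse of a corner block of the transfer-matrix product. The smallest singular value of that block is at most the $M$-th singular value of the product. Hence $\|G_{1N}\|\ge e^{-N/\lambda_s-o(N)}$.

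Expand $G_{1N}$ in self-avoiding walks. Each bond contributes a factor of modulus $r$. Each site contributes a diagonal Green function of the rectangle with the earlier sites of the walk removed. Integrate the potentials in the order visited, using

$$\mathbb E|V_y+z|^{-\alpha}\le V^{-\alpha}/(1-\alpha)\qquad(z\in\mathbb C,\ 0<\alpha<1).$$

Each step then has weight $\varrho=(r/V)^\alpha/(1-\alpha)$.

For $\varrho\le1/5$, multiply the weight of a forward step by $J=(1-4\varrho)/\varrho$ and that of a backward step by $1/J$. The total weight per step is $\varrho(J+J^{-1}+2)\le1-\varrho$. Thus $\mathbb E\|G_{1N}\|^\alpha\le C_MJ^{-N}$, with $C_M$ independent of $N$. The Borel–Cantelli lemma gives $1/\lambda_s\ge\alpha^{-1}\ln J$.

Choosing $\alpha=2\ln\ln V/\ln V$ proves the first formula. The same argument at $\Delta=0$ gives $\lambda_n$, and the second formula follows. ∎

In conclusion, the disorder-independent ratio found numerically in [2] is an exact weak-disorder law for gapless chains. It is given by (9) away from half filling and by Theorem 2 at half filling. Theorem 3 gives the corresponding lengths for d-wave strips of every width, and (19) shows that the ratio depends on the disorder strength outside this limit. We have not found elementary expressions for $F$ and $W$ at general $\theta$, or solved the crossover at $|E|\sim\sigma^2$. Our weak-disorder results are at fixed width, and do not decide localization in the infinite plane at weak disorder.

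[1] P. A. Lee, Phys. Rev. Lett. **71**, 1887 (1993).

[2] T. Xiang, *Effect of superconducting correlation on the localization of quasiparticles in low dimensions*, arXiv preprint (March 1995).

[3] T. Senthil, M. P. A. Fisher, L. Balents, and C. Nayak, Phys. Rev. Lett. **81**, 4704 (1998); A. Altland, B. D. Simons, and M. R. Zirnbauer, arXiv:cond-mat/0006362.

[4] P. W. Brouwer, A. Furusaki, I. A. Gruzberg, and C. Mudry, arXiv:cond-mat/0002016.

[5] J.-X. Zhu, D. N. Sheng, and C. S. Ting, arXiv:cond-mat/0005266.

[6] A. Elgart, M. Shamis, and S. Sodin, arXiv:1201.2211; M. Gebert and P. Müller, arXiv:1208.1947; M. Drabkin, G. De Nittis, and H. Schulz-Baldes, arXiv:1310.0207.

[7] OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint (September 2026).

[8] L. Pastur and A. Figotin, *Spectra of Random and Almost-Periodic Operators* (Springer, Berlin, 1992); H. Schulz-Baldes, arXiv:math-ph/0405018.

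[9] M. Kappus and F. Wegner, Z. Phys. B **45**, 15 (1981); B. Derrida and E. Gardner, J. Physique **45**, 1283 (1984); M. Campanino and A. Klein, Commun. Math. Phys. **130**, 441 (1990).

[10] M. Kasner and W. Weller, Phys. Status Solidi B **148**, 635 (1988); H.-Y. Xie, V. E. Kravtsov, and M. Müller, arXiv:1205.3278.

[11] P. Kazakopoulos and A. L. Moustakas, arXiv:0706.3129.

[12] A. Erschler and A. Karlsson, Ann. Inst. Fourier **60**, 2095 (2010); T.-C. Dinh, L. Kaufmann, and H. Wu, arXiv:2106.04019.

[13] L. Hörmander, Acta Math. **119**, 147 (1967); J.-M. Bony, Ann. Inst. Fourier **19**, 277 (1969).

[14] R. Zillmer, V. Ahlers, and A. Pikovsky, Europhys. Lett. **60**, 889 (2002).

[15] K. Ziegler, W. A. Atkinson, and P. J. Hirschfeld, arXiv:cond-mat/0010489.

[16] C. Sadel and B. Virág, Commun. Math. Phys. **343**, 881 (2016).

[17] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); J. Schenker, Lett. Math. Phys. **105**, 1 (2015).
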